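\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\Au}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\numberwithin{equation}{section}

\begin{document}

\title{An equal-area criterion for the coerciveness of complex Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a right-Noetherian polynomial $f_1$ define a complex Hessian type equation on a compact K\"ahler manifold, and let a second one, $f_2$, define the admissible potentials. Chen--Liu--Nie proved that solvability, $d_1$-coerciveness and the numerical criterion are equivalent when $f_1,f_2$ have equal degrees and are in strict proper position. We assume only that the derivatives $f_1',f_2'$ are in proper position, and we allow the degrees to differ by one. We prove that the equivalence then holds on all manifolds if and only if $f_1$ has negative integral between the largest roots of $f_2$ and $f_1$. We also give explicit two-sided bounds for the best coerciveness constant, which coincide near the boundary of the stable range.
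\end{abstract}

\tableofcontents

\section{Introduction}

This paper starts from a theorem of Chen--Liu--Nie \cite{CLN}, which builds on Chen--Ghosh--Wang \cite{CGW}. It identifies three properties of a complex Hessian type equation: smooth solvability, coerciveness of the associated functional, and positivity of certain intersection numbers. Two polynomials enter. The first defines the equation, and the second defines the potentials on which coerciveness is tested. We ask how far apart the two may be, and what the best coerciveness constant is.

The model is the $J$-equation of Donaldson and X.~Chen \cite{Donaldson,XChen}, whose functional is a summand of the K-energy. Its solvability is equivalent to coerciveness by Collins--Sz\'ekelyhidi \cite{CS}, and to a numerical criterion by G.~Chen \cite{GChen} and Song \cite{Song}. Sj\"ostr\"om Dyrefelt \cite{SD} studied the best coerciveness constant of the $J$-functional, and expressed it by intersection numbers in a range of cases that includes the unstable surfaces.

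The general equations come from the right-Noetherian polynomials of Lin \cite{Lin}, whose theory was developed by Fang--Ma \cite{FM1,FM2,FM3}. Numerical criteria were proved by Chen--Nie--Xu \cite{CNX} and Fu--Li--Zhang--Zhang \cite{FLZZ}, and weak solutions in semistable classes are constructed in \cite{FLZZ2}. The coerciveness theorems of \cite{CGW,CLN} rest on convexity along the geodesics of \cite{CGN,GJWX}. This convexity comes from the assumption that the two polynomials are in proper position, and we go beyond that assumption.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\chi$ be a smooth closed real $(1,1)$-form. We use the notation of \cite{CLN}, recalled in Section~\ref{sec:prelim}, and write $r_i=r(f_i)$ for the largest real root of $f_i$. Our assumptions on the polynomials are
\begin{equation}\label{eq:poly}
\begin{gathered}
 f_1,f_2\text{ are monic right-Noetherian, and }f_1\text{ is strictly right-Noetherian},\\
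 2\le d=\deg f_1\le n,\qquad e=\deg f_2\in\{d-1,d\},\qquad r_2<r_1,\qquad f_2'\prec f_1'.
\end{gathered}
\end{equation}
The last condition says that $f_1^{(k)}(r(f_2^{(k)}))\le0$ for $1\le k<e$. Proper position $f_2\prec f_1$ would add the case $k=0$. On the classes we assume
\begin{equation}\label{eq:geom}
 0\in\HH_2,\qquad V_1=0,\qquad v_2\ge f_2(r_1).
\end{equation}
The last inequality selects the elliptic branch of the equation. It holds whenever that branch has a solution, and it is automatic if $f_1(r_2)\le0$ (Lemma~\ref{lem:anchor}).

\begin{thm}\label{thm:main}
Assume \eqref{eq:poly}. For $(X,\omega,\chi)$ satisfying \eqref{eq:geom}, consider the following statements.
\begin{enumerate}
\item[(1)] The equation $G_1(\chi_\varphi)=0$ has a solution $\varphi\in\HH_2$.
\item[(2)] For some $\delta>0$ and $C\ge0$, we have $J_1(\varphi)\ge\delta d_1(0,\varphi)-C$ whenever $\varphi\in\HH_2$ and $I_2(\varphi)=0$.
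\item[(3)] $\int_YG_1^{(r)}(\chi)>0$ for each irreducible subvariety $Y$ of codimension $1\le r\le d$.
\end{enumerate}
Then $(2)\Rightarrow(3)\Leftrightarrow(1)$. All three statements are equivalent if
\begin{equation}\label{eq:area}
 \int_{r_2}^{r_1}f_1(x)\,dx<0 .
\end{equation}
If \eqref{eq:area} fails, take $X=\PP^n$ with the Fubini--Study form $\omega$ and $\chi=r_1\omega$. Then \eqref{eq:geom}, (1) and (3) hold, but (2) does not.
\end{thm}

Strict proper position implies \eqref{eq:poly} and $f_1\le0$ on $[r_2,r_1]$ (see \cite[Lemma~2.7]{CLN}), so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{CLN}. It adds three kinds of pairs.
\begin{itemize}
\item Non-strict proper position, such as $f_1=x(x-1)$ and $f_2=x(x+1)$.
\item Unequal degrees, such as $f_1=x^n-1$ and $f_2=x^{n-1}$. This is the Monge--Amp\`ere energy on $(n-1)$-subharmonic potentials.
\item Pairs that are not in proper position. Take $f_2=x^n$ and $f_1=x^n-x^{n-1}+a$, a twisted $J$-equation as in \cite{GChen}. Then \eqref{eq:poly} holds for $a<(n-1)^{n-1}/n^n$, and proper position means $a\le0$. The exact range \eqref{eq:area} is $a<n^{-2}(1-n^{-2})^{n-1}$.
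\end{itemize}
The borderline in \eqref{eq:area} has the form of Maxwell's equal-area rule.

The second theorem is quantitative. Let $x_0\ge r_1$ solve $f_2(x_0)=v_2$. Define the Aubin type functional $\Au(\varphi)=v_2\int_X\varphi\,\omega^n-I_2(\varphi)$, and put
\begin{gather*}
 \tau=\sup\{s\in\RR: J_1-s\Au\text{ is bounded below on }\HH_2\},\\
 \gamma=\inf_Y\frac{\int_YG_1^{(r)}(\chi)}{\int_YG_2^{(r)}(\chi)},\qquad
 \kappa=\sup_{r_2<x\le x_0}\frac{-\int_{r_2}^xf_1}{\int_{r_2}^x(v_2-f_2)} .
\end{gather*}
Here $Y$ runs over the irreducible subvarieties of codimension $1\le r\le e$, and $\inf\emptyset=+\infty$. The number $\kappa$ depends only on $f_1,f_2,v_2$. It is positive exactly when \eqref{eq:area} holds.

\begin{thm}\label{thm:threshold}
Assume \eqref{eq:poly} and \eqref{eq:geom}. Then
\[
 \min\{\gamma,\kappa\}\le\tau\le\gamma .
\]
If $\gamma,\kappa>0$, the supremum $\delta_*$ of the constants $\delta$ in (2) satisfies
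\[
 \tfrac12\min\{\gamma,\kappa\}\le\delta_*\le\tfrac12\gamma .
\]
On $\PP^n$ with $\chi=r_1\omega$ we have $\tau=\kappa$.
\end{thm}

Suppose that \eqref{eq:area} holds. Then $\tau=\gamma$ for all unstable and semistable classes ($\gamma\le0$). For the stable classes with $0<\gamma\le\kappa$, we get $\tau=\gamma$ and $\delta_*=\gamma/2$. In particular, $\gamma\ge0$ if and only if $J_1+\varepsilon\Au$ is bounded below for all $\varepsilon>0$. For comparison, \cite[Proposition~4.3]{CLN} gives the one-sided bound $\delta_*\le\gamma$.

The main new step is Theorem~\ref{thm:min}, which says that a solution minimizes $J_1$. Its proof uses no geodesics. We push a given potential down through a shrinking family of convex sets of eigenvalues. The functional $J_1$ may increase at first and decreases later. The speed of the deformation increases with time, and this is why \eqref{eq:area} suffices. The deformation is a penalized form of an envelope construction, in the spirit of Berman \cite{Berman} and Berman--Lu \cite{BermanLu}. The other implications adapt, or reduce to, results of \cite{CLN}.

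We do not classify the pairs whose derivatives are not in proper position. Proposition~\ref{prop:example} shows that the natural guess, to impose \eqref{eq:area} on every derivative, is false. We also do not decide whether the supremum defining $\tau$ is attained.

Section~\ref{sec:prelim} collects the algebraic and metric tools. Sections~\ref{sec:coercive}, \ref{sec:numerical} and \ref{sec:solvable} prove $(1)\Rightarrow(2)$, $(2)\Rightarrow(3)$ and $(3)\Leftrightarrow(1)$, together with the bounds in Theorem~\ref{thm:threshold}. Section~\ref{sec:sharp} proves sharpness.

\paragraph{Declaration on the use of AI.}
The arguments and the text were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

For a real polynomial $p=\sum c_kx^k$ of degree at most $n$, put
\[
 g_p=\sum_kc_k\binom nk^{-1}\sigma_k,\qquad
 G_p^{(r)}(\alpha)=\sum_{k\ge r}\frac{k!\,c_k}{(k-r)!}\,\alpha^{k-r}\wedge\omega^{n-k},\qquad G_p=G_p^{(0)} .
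\]
We identify a real $(1,1)$-form with its vector of $\omega$-eigenvalues, so that $G_p(\alpha)=g_p(\alpha)\omega^n$. We abbreviate $P=g_p$, $Q=g_q$ and $\one=(1,\dots,1)$. Note that $n\,\partial_1P$ is the polarization of $p'$ in the last $n-1$ variables.

\begin{defn}[\cite{Lin}]
A polynomial $q$ of degree $m\ge1$ with positive leading coefficient is \emph{right-Noetherian} if the largest real roots $r(q^{(k)})$ exist for $k<m$ and $r(q)\ge r(q')\ge\dots\ge r(q^{(m-1)})$. It is \emph{strictly} so if also $m\ge2$ and $r(q)>r(q')$. We write $\Upsilon_q$ for the component of $\{Q>0\}$ that contains $x\one$ for $x>r(q)$. For a positive constant $q$ we put $\Upsilon_q=\RR^n$. Finally $\Gamma_m=\Upsilon_{x^m}$.
\end{defn}

\begin{thm}[{\cite[Theorem~8.2]{FM2}, \cite[Theorem~10.10]{FM1}}]\label{thm:FM}
Let $p,q$ be right-Noetherian of degree at most $n$.
\begin{enumerate}
\item[(i)] The set $\Upsilon_q$ is convex, $\Upsilon_q+\RR^n_{\ge0}\subset\Upsilon_q$, and $\Upsilon_q\subset\RR\times\Upsilon_{q'}$, where $\Upsilon_{q'}$ is taken in $n-1$ variables. In particular $\partial_IQ>0$ on $\Upsilon_q$ for $|I|\le\deg q$.
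\item[(ii)] If $\deg q\le\deg p$ and $r(q^{(k)})\le r(p^{(k)})$ for $0\le k<\deg q$, then $\Upsilon_p\subset\Upsilon_q$.
\end{enumerate}
\end{thm}

By (ii), $\Upsilon_p+C\one\subset\Upsilon_q$ for large $C$ whenever $\deg q\le\deg p$. In a unitary frame that diagonalizes $\alpha$, the form $G_p^{(r)}(\alpha)$ is a positive multiple of $\sum_{|I|=r}\partial_IP\prod_{j\notin I}\sqrt{-1}\,dz_j\wedge d\bar z_j$. So it is positive when all these $\partial_IP$ are.

\begin{defn}\label{def:proper}
Let $q$ be right-Noetherian or a positive constant. Let $p$ have positive leading coefficient and $\deg q\le\deg p\le\min\{\deg q+1,n\}$. We write $q\prec p$ if
\[
 p^{(k)}(r(q^{(k)}))\le0\qquad\text{for }0\le k<\deg q .
\]
The position is \emph{strict} if $p/q\to-\infty$ as $x\downarrow r(q)$, for instance if $p(r(q))<0$.
\end{defn}

The next lemma shows that for equal degrees this is the proper position of Fang--Ma, as used in \cite{CLN}.

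\begin{lem}\label{lem:shape}
Let $\deg q\ge1$ and $q'\prec p'$.
\begin{enumerate}
\item[(i)] On $[r(q),\infty)$ the polynomial $p$ first strictly decreases, possibly on an empty interval, and then strictly increases. The turning point, if there is one, is $r(p')$.
\item[(ii)] If $q\prec p$, then $p$ is right-Noetherian, $r(q)\le r(p)$, and $p\le0$ on $[r(q),r(p)]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\deg q$. If $\deg q=1$, then $p'$ is a positive constant or an increasing linear function, which gives (i). Otherwise (ii) for $(q',p')$ shows that $p'\le0$ on $[r(q'),r(p')]$, while $p'>0$ afterwards. Since $r(q')\le r(q)$, this gives (i). Part (ii) follows from (i) and $p(r(q))\le0$.
\end{proof}

For $\lambda\in\Upsilon_q$, define the \emph{mean} $\rho_q(\lambda)>r(q)$ by
\[
 q(\rho_q(\lambda))=Q(\lambda).
\]
For $q=x^n$ it is the geometric mean. For $t>r(q)$ we have $\{\rho_q>t\}=\Upsilon_{q-q(t)}$. Part (i) of the next lemma refines the concavity of $Q^{1/\deg q}$ proved in \cite{FM2}. Part (iii) is known, see \cite[Theorem~6.14]{FM1}. Symmetrization in two variables also appears in \cite[Section~8]{FM1}.

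\begin{lem}\label{lem:mean}
Let $q$ be right-Noetherian.
\begin{enumerate}
\item[(i)] The function $\rho_q$ is concave on $\Upsilon_q$.
\item[(ii)] If $q'\prec p'$, then $P\le p(\rho_q)$ on $\Upsilon_q$.
\item[(iii)] If $q\prec p$, then $P/Q$ is nondecreasing in each variable on $\Upsilon_q$. In particular $\Upsilon_q\cap\{P>0\}\subset\Upsilon_p$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi=(\xi_1,\xi_2,\xi'')\in\Upsilon_q$ we define $\xi^*=(z,z,\xi'')$ as follows. If $\deg q=1$, put $z=(\xi_1+\xi_2)/2$. If $\deg q\ge2$, write
\[
 Q=A\,(\xi_1-b)(\xi_2-b)+B,
\]
where $A>0$, $b$ and $B$ depend only on $\xi''$. Then $\xi_1,\xi_2>b$, and we put
\[
 z=Z(\xi_1,\xi_2,b):=b+\sqrt{(\xi_1-b)(\xi_2-b)} .
\]
In both cases an arc of a level set of $Q$ joins $\xi$ to $\xi^*$ inside $\Upsilon_q$, and $\min\{\xi_1,\xi_2\}\le z\le(\xi_1+\xi_2)/2$. So $\xi\mapsto\xi^*$ preserves $\rho_q$ and every cube $[m,M]^n$. It strictly decreases $E(\xi)=\sum e^{\xi_i}$ unless $\xi_1=\xi_2$. The same applies to any pair of coordinates.

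(i) We may assume $\deg q\ge2$. Let $\nu=(1-s)\lambda+s\mu$ with $\lambda,\mu\in\Upsilon_q$ and $0<s<1$. The convex set $\Upsilon_{q'}$ is the strict epigraph of $b$, so $b$ is convex. The function $Z$ is jointly concave, and it is nonincreasing in $b$. Hence $\nu^*\ge(1-s)\lambda^*+s\mu^*$ in each coordinate, and
\[
 \rho_q\bigl((1-s)\lambda^*+s\mu^*\bigr)\le\rho_q(\nu^*)=\rho_q(\nu).
\]
Fix a cube containing $\lambda$ and $\mu$. Consider the pairs $(\tilde\lambda,\tilde\mu)$ of points of $\Upsilon_q$ in this cube with
\[
 \rho_q(\tilde\lambda)=\rho_q(\lambda),\qquad \rho_q(\tilde\mu)=\rho_q(\mu),\qquad
 \rho_q\bigl((1-s)\tilde\lambda+s\tilde\mu\bigr)\le\rho_q(\nu).
\]
They form a nonempty compact set, which is stable under simultaneous symmetrization. A minimizer of $E(\tilde\lambda)+E(\tilde\mu)$ must therefore be $(\rho_q(\lambda)\one,\rho_q(\mu)\one)$. This proves concavity.

We prove (ii) and (iii) by induction on $\deg q$. The monotonicity in (iii) is clear for constant $q$, and (ii) is clear for $n=1$. By (iii) for $(q',p')$, the function $R(y)=(\partial_1P/\partial_1Q)(y,\xi'')$ is nondecreasing. Suppose $\xi_1<\xi_2$, and move from $\xi$ to $\xi^*$ with velocity $(1/\partial_1Q,-1/\partial_2Q,0)$. The derivative of $P$ along this arc is $R(\xi_2)-R(\xi_1)\ge0$, so $P(\xi^*)\ge P(\xi)$. Minimizing $E$ as above gives (ii).

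If $q\prec p$, then (ii) gives $P\le p(r(q))\le0$ on $\partial\Upsilon_q$. The polynomial $Q\partial_iP-P\partial_iQ$ does not depend on $\lambda_i$. Lowering $\lambda_i$ until we reach $\partial\Upsilon_q$, we find that it equals $-P\partial_iQ\ge0$. This proves the monotonicity. If $P(\lambda)>0$, it follows that $P>0$ on $\lambda+\RR^n_{\ge0}$, so $\lambda\in\Upsilon_p$.
\end{proof}

In the next two lemmas, $p$ is strictly right-Noetherian of degree $d\ge2$, $q$ is right-Noetherian, and $q'\prec p'$. The first lemma reduces to equal degrees.

\begin{lem}\label{lem:degree}
Let $t>r(q)$ and let $K\subset\{\rho_q>t\}$ be compact. There is a right-Noetherian $\tilde q$ of degree $d$ with $r(\tilde q)=t$, $\tilde q'\prec p'$ and $K\subset\Upsilon_{\tilde q}$.
\end{lem}

\begin{proof}
Put $h=q+\varepsilon p$ and $\tilde q=h-h(t)$, where $\varepsilon>0$. By Definition~\ref{def:proper}, $q'\prec h'$. By Lemma~\ref{lem:shape}, $h'$ is right-Noetherian and $q^{(k)}\ge0$ at $r(h^{(k)})$ for $1\le k<d$. At that point $\varepsilon p^{(k)}=-q^{(k)}\le0$, so $h'\prec p'$. For small $\varepsilon$ we have $h'>0$ on $[t,\infty)$, so $\tilde q$ is right-Noetherian with $r(\tilde q)=t$. The segments from $K$ to $(t+1)\one$ form a compact subset of $\{\rho_q>t\}$. For small $\varepsilon$ the polarization of $\tilde q$ is positive on it, so $K\subset\Upsilon_{\tilde q}$.
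\end{proof}

Write $\chi_\varphi=\chi+\ddc\varphi$.

\begin{lem}\label{lem:branch}
Assume $r(q)<r(p)$.
\begin{enumerate}
\item[(i)] We have $\partial\Upsilon_p\subset\{\lambda\in\Upsilon_q:\rho_q(\lambda)\ge r(p)\}$. Moreover $\partial_IP>0$ on $\partial\Upsilon_p$ for $1\le|I|\le d$.
\item[(ii)] Suppose that $\chi_\varphi\in\Upsilon_q$ and $P(\chi_\varphi)=0$ on $X$, and that $\rho_q(\chi_\varphi)\ge r(p)$ at one point. Then $\chi_\varphi\in\partial\Upsilon_p$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For the inclusion, apply Theorem~\ref{thm:FM}(ii) to $p$ and $q-q(r(p))$. For small $\varepsilon>0$ the polynomial $p+\varepsilon$ is right-Noetherian and $\overline\Upsilon_p\subset\Upsilon_{p+\varepsilon}$. This gives the second claim.

(ii) Choose $t\in(r(q),r(p))$ with $p<0$ on $[t,r(p))$. By Lemma~\ref{lem:mean}(ii), $\rho_q(\chi_\varphi)$ avoids this interval. Since $X$ is connected, $\rho_q(\chi_\varphi)\ge r(p)$ everywhere. Now apply Lemma~\ref{lem:mean}(iii) to $q-q(t)\prec p$. The quotient $P/(Q-q(t))$ is nondecreasing along the ray $\chi_\varphi+s\omega$, $s\ge0$, and it cannot vanish on an interval. So $\chi_\varphi+s\omega\in\Upsilon_p$ for all $s>0$.
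\end{proof}

We turn to the variational setting. For any $p$ put
\[
 I_p(\varphi)=\int_0^1\!\!\int_X\varphi\,G_p(\chi_{s\varphi})\,ds,\qquad J_p=-I_p .
\]
Then $\frac d{dt}I_p(\varphi_t)=\int_X\dot\varphi_t\,G_p(\chi_{\varphi_t})$. A subscript $i=1,2$ stands for $f_i$. We put
\[
 \HH_2=\{\varphi\in C^\infty(X,\RR):\chi_\varphi\in\Upsilon_{f_2}\},\qquad
 V_i=\int_XG_i(\chi),\qquad \Vol=\int_X\omega^n,\qquad v_2=\frac{V_2}{\Vol}.
\]
The distance $d_1$ is the infimum of $\int_0^1\int_X|\dot\varphi_t|\,G_2(\chi_{\varphi_t})\,dt$ over piecewise smooth paths in $\HH_2$ with the given endpoints. Under \eqref{eq:geom}, both $J_1$ and $\Au$ are unchanged by adding constants.

\begin{thm}[{\cite[Theorems~1.1 and 1.3]{GJWX}; see also \cite[Theorem~2.8]{CLN}}]\label{thm:geodesic}
For $\varphi_0,\varphi_1\in\HH_2$ we have
\[
 d_1(\varphi_0,\varphi_1)\ge\int_X(\varphi_0-\varphi_1)_+\,G_2(\chi_{\varphi_0}).
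\]
Moreover $\varphi_0,\varphi_1$ are joined by smooth paths $\varphi_{\varepsilon,t}\in\HH_2$, convex in $t$, such that, uniformly in $t\in[0,1]$ as $\varepsilon\to0$,
\[
 \frac{d^2}{dt^2}I_2(\varphi_{\varepsilon,t})\to0,\qquad
 \int_X|\dot\varphi_{\varepsilon,t}|\,G_2(\chi_{\varphi_{\varepsilon,t}})\to d_1(\varphi_0,\varphi_1).
\]
\end{thm}

For K\"ahler potentials, the factor $2$ in the upper bound below appears in \cite{DGS}.

\begin{lem}\label{lem:distance}
The functional $\Au$ is bounded below on $\HH_2$. If $\varphi\in\HH_2$ and $I_2(\varphi)=0$, then
\[
 2\int_X\varphi_+\,G_2(\chi_\varphi)\le d_1(0,\varphi)\le2\Au(\varphi)+C .
\]
\end{lem}

\begin{proof}
Let $m=\sup_X\varphi$. On $\HH_2$ we have $\Delta_\omega\varphi\ge-C$, so Green's formula gives $\Au(\varphi)\ge V_2m-I_2(\varphi)-C$. The affine path from $m$ to $\varphi$ is decreasing, so its length is $V_2m-I_2(\varphi)\ge0$. This bounds $\Au$ below. If $I_2(\varphi)=0$, then $m\ge0$. Going from $0$ to $m$ through constants, and then to $\varphi$, gives $d_1(0,\varphi)\le2V_2m\le2\Au(\varphi)+C$.

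For the lower bound, join $0$ to $\varphi$ as in Theorem~\ref{thm:geodesic}. Since $I_2$ vanishes at both ends, $\int_X\dot\varphi_{\varepsilon,1}G_2(\chi_\varphi)\to0$. Hence $d_1(0,\varphi)=2\lim\int_X(\dot\varphi_{\varepsilon,1})_+G_2(\chi_\varphi)$. By convexity, $\dot\varphi_{\varepsilon,1}\ge\varphi$.
\end{proof}

\section{Solvability implies coerciveness}\label{sec:coercive}

The implication $(1)\Rightarrow(2)$ will follow by applying the next theorem to a perturbation of $f_1$.

\begin{thm}\label{thm:min}
Let $p$ be strictly right-Noetherian of degree $2\le d\le n$. Let $q$ be right-Noetherian with
\[
 q'\prec p',\qquad r(q)<r(p),\qquad \int_{r(q)}^{r(p)}p\le0 .
\]
If $\chi_{\varphi_*}\in\partial\Upsilon_p$ on $X$, then $J_p(\varphi)\ge J_p(\varphi_*)$ for every smooth $\varphi$ with $\chi_\varphi\in\Upsilon_q$.
\end{thm}

\subsection{A shrinking family of convex sets}

Fix $\varphi$ and put $b=r(p)$. Replacing $\chi$ by $\chi_{\varphi_*}$, we assume $\varphi_*=0$. By Lemma~\ref{lem:shape}, on $(r(q),b)$ the polynomial $p$ is either negative, or first positive and then negative. Hence $\int_t^bp<0$ for $r(q)<t<b$.

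Apply Lemma~\ref{lem:degree} to the eigenvalues of $\chi_\varphi$, with $t$ close to $r(q)$. This lets us assume that $\deg q=d$. We may also translate the variable $x$ and add the same multiple of $\omega$ to $\chi$. So we assume that
\[
 \Upsilon_q-\one\subset\Gamma_d .
\]
Write $\rho=\rho_q$, and choose $a\in(r(q),b)$ with $\rho(\chi_\varphi)>a$ on $X$. Choose $c\in(a,b)$ so close to $b$ that $p<0$ on $[c,b)$ and $\int_a^cp<0$. The sign pattern of $p$ then gives
\begin{equation}\label{eq:m}
 m(t):=\int_t^cp\le0\qquad(a\le t\le c).
\end{equation}
Finally choose $N\ge1$ with $\Upsilon_q+N(b-c)\one\subset\Upsilon_p$.

For a strictly right-Noetherian $h$ and $\lambda\in\RR^n$, let $\Psi_h(\lambda)$ be the unique number such that $\lambda-\Psi_h(\lambda)\one\in\partial\Upsilon_h$. It is symmetric and concave. All $\partial_ig_h$ are positive on $\partial\Upsilon_h$. So by the implicit function theorem $\Psi_h$ is smooth, with $\partial_i\Psi_h>0$ and $\sum_i\partial_i\Psi_h=1$. For $t>r(q)$ put
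\[
 \Phi_1(t,\lambda)=\Psi_{q-q(t)}(\lambda),\qquad
 \Phi_2(t,\lambda)=\Psi_p(\lambda)+N(b-t),\qquad \Phi=\min\{\Phi_1,\Phi_2\}.
\]
The inequality $\Phi_1(t,\lambda)\ge s$ means that $\lambda-s\one\in\Upsilon_q$ and $\rho(\lambda-s\one)\ge t$. By Lemma~\ref{lem:mean}(i), $\Phi_1$ is therefore jointly concave in $(t,\lambda)$. It decreases in $t$, and $\Phi_1\ge\min_i\lambda_i-t$ for all $t>r(q)$. So concavity gives $-1\le\partial_t\Phi_1\le0$.

We also regard $\Phi_1,\Phi_2$ as functions of $t$ and a Hermitian matrix. They are smooth, because they solve polynomial equations with nonzero derivative. They remain jointly concave by Davis's theorem \cite{Davis}. Their derivatives in the matrix are positive definite with trace $1$.

\begin{lem}\label{lem:family}
Let $M(t)=p(t)$ for $a\le t\le c$, and $M(t)=0$ for $c<t<b$.
\begin{enumerate}
\item[(i)] On $X$ we have $\Phi(a,\chi_\varphi)>0$, and $\Phi(t,\chi)\ge0$ for $a\le t\le b$.
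\item[(ii)] If $a\le t<b$ and $\Phi(t,\lambda)=0$, then $\lambda\in\Upsilon_q$ and $P(\lambda)\le M(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the choice of $N$, we have $\Phi_2(t,\cdot)>N(c-t)$ on $\Upsilon_q$. Together with $\rho(\chi_\varphi)>a$, this gives the first claim in (i). The second follows from $\Psi_p(\chi)=0$ and Lemma~\ref{lem:branch}(i).

In (ii), the inequality $\Phi_1\ge0$ gives $\lambda\in\Upsilon_q$ and $\rho(\lambda)\ge t$. If $\Phi_1=0$, then $P(\lambda)\le p(t)\le M(t)$ by Lemma~\ref{lem:mean}(ii). If $\Phi_2=0$, then $t>c$ and $\lambda\notin\Upsilon_p$. Since $\lambda\in\Upsilon_{q-q(c)}$ and $q-q(c)\prec p$, Lemma~\ref{lem:mean}(iii) gives $P(\lambda)\le0$.
\end{proof}

\subsection{A flow that is almost concave in time}

For $\beta\ge1$ consider
\begin{equation}\label{eq:flow}
 \dot u=F(t,\chi_u):=-e^{-\beta\Phi_1(t,\chi_u)}-e^{-\beta\Phi_2(t,\chi_u)},\qquad u|_{t=a}=\varphi .
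\end{equation}
The function $F$ is smooth and jointly concave. It is defined and strictly elliptic on all Hermitian matrices. Let $w=-\dot u>0$, and let $L=F^{i\bar j}\partial_i\partial_{\bar j}$ be the linearized operator. Then
\begin{equation}\label{eq:w}
 e^{-\beta\Phi}\le w\le2e^{-\beta\Phi},\qquad \sum_iF^{i\bar i}=\beta w,\qquad 0\le-F_t\le N\beta w .
\end{equation}

\begin{lem}\label{lem:flow}
The flow \eqref{eq:flow} has a smooth solution on $X\times[a,b]$. For each $T<b$ and all large $\beta$,
\[
 |u|\le C_0\ \text{ and }\ \ddot u\le\eta_\beta\ \text{ on }X\times[a,b],\qquad
 w\le C_T\ \text{ on }X\times[a,T].
\]
Here $C_0$ and $C_T$ are independent of $\beta$, and $0<\eta_\beta\to0$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
Short-time existence follows from parabolicity. Fix $\beta$. Since $\dot w=Lw-F_t$, the maximum principle and \eqref{eq:w} give $w\le C_\beta$. So $\Phi_1$ is bounded below, and $\chi_u+C_\beta\omega\in\Upsilon_q\subset\Gamma_2$. Hence $|\chi_u|\le\tr_\omega\chi_u+C_\beta$.

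Apply $\Delta_\omega$ to \eqref{eq:flow}. The term containing $D^2F$ is nonpositive. Since $\chi_u$ is closed, the Laplacian of $\chi_u$ equals $\ddc\tr_\omega\chi_u$ up to curvature terms linear in $\chi_u$. Therefore
\[
 (\partial_t-L)\tr_\omega\chi_u\le C\beta w|\chi_u|\le C_\beta(\tr_\omega\chi_u+C_\beta).
\]
So $\chi_u$ stays bounded, and the concave equation \eqref{eq:flow} is uniformly parabolic. The Evans--Krylov estimate in its complex parabolic form \cite{Chu} and the Schauder estimates continue the solution to $t=b$.

At a spatial minimum of $u$ we have $\chi_u\ge\chi$, so $\dot u\ge-2$ by Lemma~\ref{lem:family}(i). Thus $\min\varphi-2(b-a)\le u\le\varphi$.

Differentiating \eqref{eq:flow} twice in $t$ and using joint concavity gives $(\partial_t-L)\ddot u\le0$. At $t=a$ we have $\ddot u=F_t+L\dot u\le L\dot u$. By Lemma~\ref{lem:family}(i), this is $O(\beta^3e^{-\theta\beta})$ for some $\theta>0$. The maximum principle gives $\ddot u\le\eta_\beta$.

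Finally $\dot w\ge-\eta_\beta$, so
\[
 2C_0\ge u(t)-u(b)\ge(b-t)\bigl(w(t)-(b-a)\eta_\beta\bigr).
\]
This bounds $w$ for $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $S=\sum_{k=0}^d\sigma_k$. The integral $\int_XS(\chi_u)\,\omega^n$ does not depend on $u$. On $\Gamma_d$ the function $S$ is increasing, $|\sum_i\partial_iP|\le CS$, and $S(\lambda+\one)\le CS(\lambda)$. Hence
\begin{equation}\label{eq:shift}
 |P(\lambda+s\one)-P(\lambda)|\le C|s|S(\lambda)\qquad\text{if }\lambda,\lambda+s\one\in\Gamma_d\text{ and }s\le1 .
\end{equation}

Fix $T\in(c,b)$ with $\varepsilon:=2N(b-T)\le1$. By \eqref{eq:w}, $-\log w\le\beta\Phi\le\log2-\log w$. So on $X\times[a,T]$, after enlarging $C_T$,
\begin{equation}\label{eq:Phi}
 \Phi\ge-C_T/\beta,\qquad w|\Phi|\le C_T/\beta .
\end{equation}
Lemma~\ref{lem:family}(ii) applies to $\chi_u-\Phi\omega$. For large $\beta$ it gives $\chi_u\in\Upsilon_q-\one\subset\Gamma_d$. By \eqref{eq:shift}, it also gives $P(\chi_u)\le M(t)+C|\Phi|S(\chi_u)$. With $W(t)=\int_Xw\,\omega^n$ we obtain
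\[
 \frac d{dt}J_p(u)=\int_Xw\,P(\chi_u)\,\omega^n\le M(t)W(t)+\frac{C_T'}\beta .
\]
We have $W\ge0$ and $W'\ge-\eta_\beta\Vol$. Integrating by parts and using \eqref{eq:m},
\[
 \int_a^TMW\,dt=\int_a^cpW\,dt=m(a)W(a)+\int_a^cmW'\,dt\le C\eta_\beta .
\]
Put $\psi=u(T)$. We have shown that
\begin{equation}\label{eq:descent}
 J_p(\psi)\le J_p(\varphi)+o(1)\qquad(\beta\to\infty).
\end{equation}

It remains to bound $J_p(\psi)$ below. For large $\beta$, \eqref{eq:Phi} gives $\Psi_p(\chi_\psi)>-\varepsilon$. Also $\Psi_p(\chi)=0$. By convexity, $\chi_{s\psi}+\varepsilon\omega\in\Upsilon_p$ and $\chi_{s\psi}\in\Gamma_d$ for $0\le s\le1$. Hence
\[
 \frac d{ds}\int_X\psi\,G_p(\chi_{s\psi}+\varepsilon\omega)
 =-\int_X\sqrt{-1}\,\partial\psi\wedge\bar\partial\psi\wedge G_p^{(1)}(\chi_{s\psi}+\varepsilon\omega)\le0 .
\]
Using \eqref{eq:shift}, $|\psi|\le C_0$ and $G_p(\chi)=0$, we get
\[
 I_p(\psi)\le\int_0^1\!\!\int_X\psi\,G_p(\chi_{s\psi}+\varepsilon\omega)\,ds+C\varepsilon
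 \le\int_X\psi\,G_p(\chi+\varepsilon\omega)+C\varepsilon\le C'\varepsilon .
\]
The constant $C'$ is independent of $T$ and $\beta$. Let $\beta\to\infty$ in \eqref{eq:descent}, and then let $T\to b$. This gives $J_p(\varphi)\ge0$.
\end{proof}

\subsection{Perturbing the polynomial}

From now on we assume \eqref{eq:poly} and \eqref{eq:geom}. Put
\[
 p_s=f_1-s(f_2-v_2),\qquad\text{so that}\qquad J_{p_s}=J_1-s\Au,\qquad \int_XG_{p_s}(\chi)=0 .
\]

\begin{lem}\label{lem:pencil}
If $s<\kappa$, then $p_s$ is strictly right-Noetherian of degree $d$, and
\[
 f_2'\prec p_s',\qquad r_2<r(p_s)\le x_0,\qquad \int_{r_2}^{r(p_s)}p_s<0 .
\]
Moreover $\kappa>0$ if and only if \eqref{eq:area} holds.
\end{lem}

\begin{proof}
Suppose $e=d$. By Lemma~\ref{lem:mean}(iii), $f_1'/f_2'$ is nondecreasing on $(r_2,\infty)$, and its limit is $1$. So $f_1-f_2+v_2$ is nonincreasing on $[r_2,x_0]$, with final value $f_1(x_0)\ge0$. This gives $\kappa\le1$. Thus in all cases $p_s$ has degree $d$ and positive leading coefficient. Definition~\ref{def:proper} gives $f_2'\prec p_s'$, so $p_s'$ is right-Noetherian.

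Since $s<\kappa$, we have $\int_{r_2}^xp_s<0$ for some $x\in(r_2,x_0]$. So $p_s$ is negative somewhere in $(r_2,x_0)$, while $p_s(x_0)=f_1(x_0)\ge0$. By Lemma~\ref{lem:shape}(i), $\max\{r_2,r(p_s')\}<r(p_s)\le x_0$. The same lemma shows that the negative minimum of $x\mapsto\int_{r_2}^xp_s$ on $[r_2,\infty)$ is attained at $r(p_s)$.

If $\kappa>0$, the case $s=0$ gives \eqref{eq:area}. For the converse, take $x=r_1$ in the definition of $\kappa$.
\end{proof}

Every $\varphi\in\HH_2$ satisfies $\int_XG_2(\chi_\varphi)=v_2\Vol$, so $\rho_{f_2}(\chi_\varphi)\ge x_0$ at some point. Lemma~\ref{lem:branch}(ii) therefore gives, for $s=0$ and for $s<\kappa$,
\begin{equation}\label{eq:branch}
 \varphi\in\HH_2,\quad G_{p_s}(\chi_\varphi)=0\quad\Longrightarrow\quad\chi_\varphi\in\partial\Upsilon_{p_s}.
\end{equation}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ under \eqref{eq:area}]
By \eqref{eq:branch} and Lemma~\ref{lem:branch}(i), the linearization of $G_1$ at a solution is elliptic. It is self-adjoint, and its kernel consists of the constants. Since $\int_XG_{p_s}(\chi)=0$, the implicit function theorem solves $G_{p_s}(\chi_\varphi)=0$ in $\HH_2$ for some small $s\in(0,\kappa)$. By \eqref{eq:branch} and Lemma~\ref{lem:pencil}, Theorem~\ref{thm:min} applies to $(p,q)=(p_s,f_2)$. Hence $J_1\ge s\Au-C$ on $\HH_2$. Lemma~\ref{lem:distance} gives (2) with $\delta=s/2$.
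\end{proof}

\section{Coerciveness implies numerical criterion}\label{sec:numerical}

We use the test functions of Chen--Liu--Nie. The formula below is linear in the polynomial, and its proof does not involve the relative position of $f_1$ and $f_2$.

\begin{lem}[{\cite[Lemma~4.1]{CLN}}]\label{lem:tests}
Let $Y$ be an irreducible subvariety of codimension $1\le r\le d$. There are a constant $A$ and smooth functions $\ell_T\le0$, $T\ge1$, with $\ddc\ell_T\ge-A\omega$ and $\int_X|\ell_T|\,\omega^n\le A$, such that for small $a>0$ and $i=1,2$,
\[
 a\ell_T\in\HH_2,\qquad
 \lim_{T\to\infty}\frac{-I_i(a\ell_T)}T=\frac{(2\pi)^r}{(r+1)!}\,a^{r+1}\int_YG_i^{(r)}(\chi)+O(a^{r+2}).
\]
\end{lem}

\begin{prop}\label{prop:upper}
We have $\tau\le\gamma$. If (2) holds with the constant $\delta$, then $2\delta\le\gamma$ and (3) holds.
\end{prop}

\begin{proof}
Let $Y$ have codimension $1\le r\le e$. Then $\int_YG_2^{(r)}(\chi)>0$, because $0\in\HH_2$. Put $\varphi_T=a\ell_T-I_2(a\ell_T)/V_2$. Then $I_2(\varphi_T)=0$, and as $T\to\infty$,
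\[
 J_1(\varphi_T)=-I_1(a\ell_T),\qquad \Au(\varphi_T)=-I_2(a\ell_T)+O(1).
\]
Suppose $J_1\ge s\Au-C$. Divide by $Ta^{r+1}$, let $T\to\infty$, and then let $a\to0$. We obtain $\int_YG_1^{(r)}(\chi)\ge s\int_YG_2^{(r)}(\chi)$. Thus $\tau\le\gamma$.

Since $\chi_{\varphi_T}\ge\chi-aA\omega$, we have $G_2(\chi_{\varphi_T})\ge(1-Ka)G_2(\chi)$ for small $a$, with $K$ independent of $a$ and $T$. Lemma~\ref{lem:distance} gives
\[
 d_1(0,\varphi_T)\ge2(1-Ka)\int_X\varphi_T\,G_2(\chi)=-2(1-Ka)I_2(a\ell_T)+O(1).
\]
If (2) holds, the same limits give $2\delta\le\gamma$. This proves (3) for $r\le e$. In the remaining case $r=d=e+1$ we have $G_1^{(d)}=d!\,\omega^{n-d}$, so (3) is automatic.
\end{proof}

\section{Numerical criterion implies solvability}\label{sec:solvable}

We first justify the claims made after \eqref{eq:geom}.

\begin{lem}\label{lem:anchor}
Assume only \eqref{eq:poly}, $0\in\HH_2$ and $V_1=0$. Define $x_0>r_2$ by $f_2(x_0)=v_2$.
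\begin{enumerate}
\item[(i)] There is $\varphi_0\in\HH_2$ with $\rho_{f_2}(\chi_{\varphi_0})\equiv x_0$.
\item[(ii)] We have $x_0\ge r_1$ if $f_1(r_2)\le0$, or if some $\chi_\varphi$ lies in $\partial\Upsilon_{f_1}$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We must solve $G_2(\chi_{\varphi_0})=v_2\omega^n$ in $\HH_2$. For $e=1$ this is Poisson's equation. For $e\ge2$ it is \cite[Lemma~5.3]{CLN}, an application of \cite[Theorem~1.1]{FM3} with the subsolution $\chi$.

(ii) Lemma~\ref{lem:mean}(ii) gives $g_1(\chi_{\varphi_0})\le f_1(x_0)$. Integrating, we get $f_1(x_0)\ge0$. If $f_1(r_2)\le0$, then $f_1<0$ on $(r_2,r_1)$ by Lemma~\ref{lem:shape}(i), so $x_0\ge r_1$. In the second case, integrate the inequality $g_2(\chi_\varphi)\ge f_2(r_1)$ given by Lemma~\ref{lem:branch}(i).
\end{proof}

We now reduce to the following result, which rests on \cite{FLZZ,FM3}.

\begin{thm}[{\cite[Theorem~1.1]{CLN}}]\label{thm:CLN}
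Let $p,q$ be right-Noetherian of the same degree $2\le d\le n$, with $q\prec p$ strictly. Suppose that $\chi\in\Upsilon_q$ and $\int_XG_p(\chi)=0$. Suppose also that
\begin{equation}\label{eq:num}
 \int_YG_p^{(r)}(\chi)>0\quad\text{for all irreducible }Y\text{ of codimension }1\le r\le d .
\end{equation}
Then there is a smooth $\varphi$ with $\chi_\varphi\in\Upsilon_q$ and $G_p(\chi_\varphi)=0$.
\end{thm}

\begin{prop}\label{prop:existence}
Let $p=p_s$, where $s=0$ or $s<\kappa$. Then $G_p(\chi_\varphi)=0$ has a solution in $\HH_2$ if and only if \eqref{eq:num} holds.
\end{prop}

\begin{proof}
A solution satisfies $\chi_\varphi\in\partial\Upsilon_p$ by \eqref{eq:branch}. By Lemma~\ref{lem:branch}(i), the forms $G_p^{(r)}(\chi_\varphi)$, $1\le r\le d$, are positive. This gives \eqref{eq:num}.

Conversely, assume \eqref{eq:num}. Choose $t\in(r_2,r(p))$ with $p<0$ on $[t,r(p))$. Since $t<r(p)\le x_0$, Lemma~\ref{lem:degree} applies to $q=f_2$ and the eigenvalues of $\chi_{\varphi_0}$. It gives $\tilde q$ of degree $d$ with $r(\tilde q)=t$, $\tilde q'\prec p'$ and $\chi_{\varphi_0}\in\Upsilon_{\tilde q}$. Since $p(t)<0$, we have $\tilde q\prec p$ strictly.

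Theorem~\ref{thm:CLN}, with base form $\chi_{\varphi_0}$, gives a solution with $\chi_\varphi\in\Upsilon_{\tilde q}$. By Lemma~\ref{lem:mean}(ii), $p(\rho_{\tilde q}(\chi_\varphi))\ge0$, so $\rho_{\tilde q}(\chi_\varphi)\ge r(p)$. Lemma~\ref{lem:branch}(ii) gives $\chi_\varphi\in\partial\Upsilon_p$. Then $\varphi\in\HH_2$ by Lemma~\ref{lem:branch}(i).
\end{proof}

The case $s=0$ is the equivalence $(1)\Leftrightarrow(3)$ in Theorem~\ref{thm:main}.

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:threshold}]
The upper bounds are Proposition~\ref{prop:upper}. Let $s<\min\{\gamma,\kappa\}$. For $r\ge1$ we have $G_{p_s}^{(r)}=G_1^{(r)}-sG_2^{(r)}$, so $p_s$ satisfies \eqref{eq:num}. By Proposition~\ref{prop:existence}, its equation has a solution in $\HH_2$. By \eqref{eq:branch}, Lemma~\ref{lem:pencil} and Theorem~\ref{thm:min}, this solution minimizes $J_1-s\Au$. Hence $\tau\ge s$. If $s>0$, Lemma~\ref{lem:distance} gives $\delta_*\ge s/2$.
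\end{proof}

\section{Sharpness}\label{sec:sharp}

Let $X=\PP^n$, $\omega=\ddc\log|z|^2$ and $\chi=y\omega$ with $y\in\RR$. For $T\ge1$ put
\[
 \ell_T=\log\Bigl(\frac{|z_0|^2}{|z|^2}+e^{-T}\Bigr)-\log2\le0,\qquad \omega_T=\omega+\ddc\ell_T>0 .
\]
The integrals $\int_X|\ell_T|\,\omega^n$ are bounded. For $1\le j\le n$ we have
\begin{equation}\label{eq:mass}
 \lim_{T\to\infty}\frac1T\int_X(-\ell_T)\,\omega_T^j\wedge\omega^{n-j}=\Vol .
\end{equation}
Indeed, let $0<\theta<1$ and write $z=(z_0,z')$. By Stokes' theorem, the ball $\{|z'|^2<e^{(1-\theta)T}|z_0|^2\}$ has mass at most $e^{-\theta T}\Vol$ for this measure. Outside the ball $-\ell_T\ge(1-\theta)T$, and everywhere $-\ell_T\le T+\log2$.

For any polynomial $f$ of degree at most $n$,
\begin{equation}\label{eq:taylor}
 G_f(\chi_{s\ell_T})=\sum_{j\ge0}\frac{s^j}{j!}f^{(j)}(y-s)\,\omega_T^j\wedge\omega^{n-j}.
\end{equation}
The coefficients with $j\ge1$ sum to $f(y)-f(y-s)$. So \eqref{eq:mass} gives
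\begin{equation}\label{eq:slope}
 \lim_{T\to\infty}\frac{-I_f(a\ell_T)}T=\Vol\int_{y-a}^y\bigl(f(y)-f(x)\bigr)\,dx .
\end{equation}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and \ref{thm:threshold}]
Take $y=r_1$. Then \eqref{eq:geom} holds with $x_0=r_1$. The function $0$ solves the equation, so (1) and (3) hold. For $0<a<r_1-r_2$ we have $a\ell_T\in\HH_2$, because $\chi_{a\ell_T}\ge(r_1-a)\omega$.

Apply \eqref{eq:slope} to $f_1$ and $f_2$, and let $a\to r_1-r_2$. This gives
\[
 \tau\le\frac{-\int_{r_2}^{r_1}f_1}{\int_{r_2}^{r_1}(v_2-f_2)}\le\kappa .
\]
For $s<\kappa$ we have $G_{p_s}(\chi)=p_s(r_1)\omega^n=0$. So $0$ minimizes $J_1-s\Au$, by \eqref{eq:branch}, Lemma~\ref{lem:pencil} and Theorem~\ref{thm:min}. Hence $\tau=\kappa$.

Now suppose that \eqref{eq:area} fails, and put $\varphi_T=a\ell_T-I_2(a\ell_T)/V_2$. By \eqref{eq:slope},
\begin{equation}\label{eq:flat}
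 \lim_{a\uparrow r_1-r_2}\ \lim_{T\to\infty}\frac{J_1(\varphi_T)}T=-\Vol\int_{r_2}^{r_1}f_1\le0 .
\end{equation}
To disprove (2), it suffices to bound $d_1(0,\varphi_T)/T$ below by a positive constant, for $a$ near $r_1-r_2$. Put $\mu(a)=v_2^{-1}\int_{r_1-a}^{r_1}f_2$, which is positive and increasing in $a$. By \eqref{eq:slope}, $-I_2(a\ell_T)/(TV_2)\to a-\mu(a)$.

We compare $\varphi_T$ with $\varepsilon\ell_T$, for a small $\varepsilon>0$. For $f=f_2$ and $s=\varepsilon$, all terms in \eqref{eq:taylor} are nonnegative. Keep only the term $j=1$. Then Theorem~\ref{thm:geodesic} and \eqref{eq:mass} give
\begin{align*}
 d_1(\varepsilon\ell_T,\varphi_T)
 &\ge\varepsilon f_2'(r_1-\varepsilon)\int_X(\varepsilon\ell_T-\varphi_T)\,\omega_T\wedge\omega^{n-1}\\
 &=\varepsilon f_2'(r_1-\varepsilon)\bigl(\mu(a)-\varepsilon\bigr)\Vol\cdot T+o(T).
\end{align*}
The affine path gives $d_1(0,\varepsilon\ell_T)\le-I_2(\varepsilon\ell_T)\le C\varepsilon^2T+o(T)$. Fix $\varepsilon$ small. By the triangle inequality, $\liminf_Td_1(0,\varphi_T)/T$ is bounded below by a positive constant, uniformly for $a$ near $r_1-r_2$. Together with \eqref{eq:flat}, this shows that (2) fails.
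\end{proof}

For the $J$-equation on $\PP^n$, with $f_1=x^n-x^{n-1}$ and $f_2=x^n$, we get $\tau=\kappa=1/n^2$ and $\gamma=1/n$. So the identity $\tau=\gamma$ does not extend to all stable classes.

The last condition in \eqref{eq:geom} cannot be dropped either. If $y\in(r_2,r_1)$ is a root of $f_1$, then $\chi=y\omega$ satisfies (1). It violates (3), because $f_1'(y)\le0$.

Finally, we show that $f_2'\prec f_1'$ cannot be replaced by integral inequalities for the derivatives.

\begin{prop}\label{prop:example}
Let $n=3$, $f_1=x^3-3x-\frac18$ and $f_2=(x+\frac{19}{10})^3$. These satisfy \eqref{eq:poly} except for $f_2'\prec f_1'$, and
\[
 \int_x^{r(f_1^{(k)})}f_1^{(k)}<0\qquad\text{for }k=0,1,2\text{ and }r(f_2^{(k)})\le x<r(f_1^{(k)}).
\]
On $\PP^2\times\PP^1$ there are $\omega,\chi$ satisfying \eqref{eq:geom}, (1) and (3) for which $J_1$ is unbounded below on $\HH_2$.
\end{prop}

\begin{proof}
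We have $r_1>r(f_1')=1>r(f_1'')=0$, and $r(f_2^{(k)})=-\frac{19}{10}$. The primitive $\frac14x^4-\frac32x^2-\frac18x$ of $f_1$ is larger at $-x$ than at $x$ for $x>0$. So it attains its global minimum only at its unique positive critical point $r_1$. This is the case $k=0$. For $k=1,2$ the integrals are $-(x-1)^2(x+2)$ and $-3x^2$, which are negative in the given range.

Let $\omega=\omega'+\omega''$ be the sum of the Fubini--Study forms of $\PP^2$ and $\PP^1$, and let $\chi=\frac32\omega'+\frac52\omega''$. Here $g_1=\sigma_3-\sigma_1-\frac18$, and $(\frac32,\frac32,\frac52)\in\partial\Upsilon_{f_1}$. All $\partial_Ig_1$ with $I\ne\emptyset$ are positive at this point. Also $r_1<1.76$, so $v_2=3.4^2\cdot4.4>f_2(r_1)$. Thus \eqref{eq:geom}, (1) and (3) hold.

Pull back $a\ell_T$ from $\PP^2$. It lies in $\HH_2$ for $0<a<\frac32+\frac{19}{10}=\frac{34}{10}$. On such potentials, $J_1$ is a positive multiple of the functional $J_h$ of $(\PP^2,\omega',\frac32\omega')$, where
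\[
 h(x)=g_1\bigl(x,x,\tfrac52\bigr)=\tfrac52\bigl(x-\tfrac32\bigr)\bigl(x+\tfrac7{10}\bigr).
\]
By \eqref{eq:slope}, $\lim J_1(a\ell_T)/T$ is a positive multiple of
\[
 -\int_{3/2-a}^{3/2}h=-\tfrac56a^2\bigl(a-\tfrac{33}{10}\bigr).
\]
This is negative for $\frac{33}{10}<a<\frac{34}{10}$.
\end{proof}

\end{document}
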